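\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathcal I}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\title[The Rudin theorem and its converse]{The Rudin theorem without local convexity\\ and a characterization of\\ metrically quarter-stratifiable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
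We prove that a separately continuous function on the product of a metrically quarter-stratifiable space $X$ and a topological space, with values in an arbitrary equiconnected space, is of the first Baire class. Conversely, every Tychonoff space $X$ with this property is metrically quarter-stratifiable.
\end{abstract}

\maketitle

This paper concerns the exact scope of a theorem of W.~Rudin \cite{Ru}. Let $X$ be a metrizable space, $Y$ a topological space and $Z$ a locally convex space. The theorem says that a function $f:X\times Y\to Z$ is of the first Baire class if $f(\cdot,y)$ is continuous for all $y$ and $f(x,\cdot)$ is continuous for a dense set of points $x$. It has been an open problem whether $Z$ may be an arbitrary topological vector space or, more generally, an equiconnected space; see \cite[Problem~1.2]{KMM} and the talk \cite{Ka2}.

The earlier partial solutions restrict either $X$ or $Z$. A.~Kalancha and V.~Maslyuchenko \cite{KaM} allowed all topological vector spaces $Z$ for finite-dimensional $X$. T.~Banakh \cite[Corollary~5.2]{Ba} introduced metrically quarter-stratifiable spaces $X$ and proved that separately continuous functions from $X\times Y$ to an equiconnected space $Z$ are of the first Baire class, provided that $X$ is paracompact and strongly countable-dimensional or $Z$ is locally convex. Under the same alternative, O.~Karlova, V.~Maslyuchenko and V.~Mykhaylyuk \cite{KMM} obtained the version with a dense set for strong PP-spaces. Local convexity can also be exchanged for metrizability-type conditions on $Z$, see \cite{Ka1}.

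We show that an equiconnected target needs none of these additional assumptions, which solves the problem. We then show that the remaining assumption on $X$ cannot be weakened: among Tychonoff spaces it is necessary, already for locally convex targets. In the diagram below $X$ is a Tychonoff space, and ``Rudin theorem'' means that for every $Y$ and every $Z$ of the indicated kind all separately continuous functions $X\times Y\to Z$ are of the first Baire class.
\[
\begin{array}{ccc}
\text{(metrically quarter-stratifiable)}&\Longleftrightarrow&\text{(Rudin theorem, equiconnected $Z$)}\\
&&\Updownarrow\\
\Downarrow&&\text{(Rudin theorem, locally convex $Z$)}\\
&&\Downarrow\\
\text{(quarter-stratifiable)}&\not\Leftarrow&\text{(Rudin theorem, metrizable locally convex $Z$)}
\end{array}
\]
Section~1 introduces a relative version of Banakh's class. The direct theorem is proved in Section~2 and the converse in Section~3, where Theorem~\ref{main} combines them. The examples of Section~4 show that the one-way arrows cannot be reversed and that contractibility of $Z$ is not enough. They also answer Question~2.4 and the first part of Question~6.3 of \cite{Ba}.

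\section{Stratifying subsets}

All spaces are non-empty, and no separation axioms are assumed unless stated. Locally convex spaces are real and Hausdorff. By $C(X)$ we denote the set of continuous real functions on $X$.

Following \cite{Ba}, a space $X$ is \emph{quarter-stratifiable} if it has open covers $\{g(k,s):s\in X\}$, $k\in\N$, such that $s_k\to x$ whenever $x\in g(k,s_k)$ for all $k$. It is \emph{metrically quarter-stratifiable} if all $g(k,s)$ can be chosen open in one weaker metrizable topology. To include the dense set of Rudin's theorem, we keep track of where the points $s$ come from.

\begin{definition}\label{strat}
A subset $D$ of a space $X$ is \emph{stratifying} if there are a continuous pseudometric $d$ on $X$ and $d$-open sets $g(k,s)\subset X$, $k\in\N$, $s\in D$, such that
\begin{enumerate}
\item $X=\bigcup_{s\in D}g(k,s)$ for each $k$;
\item if $s_k\in D$ and $x\in g(k,s_k)$ for all $k$, then $s_k\to x$ in $X$.
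\end{enumerate}
\end{definition}

\begin{proposition}\label{basic}\leavevmode
\begin{enumerate}
\item Each dense subset of a metrizable space is stratifying.
\item A metrically quarter-stratifiable space is a stratifying subset of itself. For Hausdorff spaces the converse holds.
\item If $g$ is as in Definition~\ref{strat} and $O$ is a neighborhood of $x\in X$, then there is $k_0$ such that $s\in O$ whenever $k\ge k_0$ and $x\in g(k,s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1) Let $g(k,s)$ be the open ball of radius $1/k$ about $s$.

2) The first assertion is immediate. For the second, note that if $d(x,x')=0$, then $x$ and $x'$ lie in the same sets $g(k,s)$, so one sequence converges to both. In a Hausdorff space $d$ is therefore a metric.

3) Otherwise, for infinitely many $k$ we can choose $s_k\notin O$ with $x\in g(k,s_k)$. For the other $k$ choose any $s_k$ with $x\in g(k,s_k)$. This sequence violates \ref{strat}(2).
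\end{proof}

Each dense subset of a strong PP-space in the sense of \cite{KMM} is also stratifying. This is because countably many partitions of unity are continuous with respect to a single continuous pseudometric \cite[Proposition~3.3]{My}.

For the converse of the Rudin theorem we need to recognize stratifying sets by linear approximation of real functions. Let $L(X)$ be the vector space of functions $\mu:X\to\R$ whose support $\supp\mu=\{s:\mu(s)\ne0\}$ is finite. Let $\delta_x\in L(X)$ be the characteristic function of $\{x\}$, and put $\la h,\mu\ra=\sum_s h(s)\mu(s)$ for $h\in C(X)$.

\begin{definition}
A \emph{sampling sequence} on a set $D\subset X$ is a sequence of functions $\mu_n:X\to L(X)$ such that
\begin{enumerate}
\item[(S1)] for each $h\in C(X)$ the functions $x\mapsto\la h,\mu_n(x)\ra$ are continuous and converge pointwise to $h$;
\item[(S2)] for each $n$, every point of $X$ has a neighborhood $U$ for which $\bigcup_{x\in U}\supp\mu_n(x)$ is a finite subset of $D$.
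\end{enumerate}
\end{definition}

The coefficients of $\mu_n(x)$ may be negative or unbounded, and the supports need not approach $x$. Nevertheless, the following holds.

\begin{theorem}\label{sampling}
If a subset $D$ of a Tychonoff space $X$ carries a sampling sequence, then $D$ is stratifying.
\end{theorem}

\begin{proof}
Let $(\mu_n)$ be a sampling sequence on $D$. Suppose that $U$ is open, $F$ is finite, and $\supp\mu_n(x)\subset F$ for $x\in U$. Given $s\in F$, choose $h\in C(X)$ equal to $1$ at $s$ and to $0$ on $F\setminus\{s\}$. Then $\mu_n(x)(s)=\la h,\mu_n(x)\ra$ for $x\in U$. Thus (S1) and (S2) show that $\mu_n$ is continuous as a function into the Banach space $\ell_1(X)$. Hence
\[
d(x,x')=\sum_{n\in\N}2^{-n}\min\{1,\|\mu_n(x)-\mu_n(x')\|_1\}
\]
is a continuous pseudometric. If $d(x,x')=0$, then $h(x)=h(x')$ for all $h\in C(X)$ by (S1). So $d$ is a metric.

Fix $x\in X$ and put $S_n=\supp\mu_n(x)$ and $K_x=\bigcup_nS_n\subset D$. By (S1), every continuous function vanishing on $K_x$ vanishes at $x$. Therefore $x\in\overline{K_x}$.

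We claim that every $\psi\in C(X)$ is bounded on $K_x$. This is a standard gliding hump argument from the theory of function spaces, cf.\ \cite{Ar}. Suppose that $\psi\ge0$ is unbounded on $K_x$. Choose $n_1<n_2<\dots$ and $s_j\in S_{n_j}$ with
\[
\psi(s_{j+1})>1+\max\{\psi(s):s\in S_1\cup\dots\cup S_{n_j}\}.
\]
The open sets $V_j=\{u:\psi(u)>\psi(s_j)-1\}$ form a locally finite family, and $V_j\cap S_{n_i}=\emptyset$ for $i<j$. Take $h_j\in C(X)$ vanishing outside $V_j$ and on $S_{n_j}\setminus\{s_j\}$, with $\la h_j,\mu_{n_j}(x)\ra=1$. Choose reals $c_j$ successively so that $\la\sum_{i\le j}c_ih_i,\mu_{n_j}(x)\ra=j$. Then $h=\sum_jc_jh_j$ is continuous and $\la h,\mu_{n_j}(x)\ra=j$ for all $j$. This contradicts (S1) and proves the claim.

For $k\in\N$ and $s\in D$ let
\[
g(k,s)=\{x\in X: s\in K_x\text{ and }d(x,s)<1/k\}.
\]
This set is $d$-open, since the functions $x\mapsto\mu_n(x)(s)$ are $d$-continuous. Condition \ref{strat}(1) holds because $x\in\overline{K_x}$.

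To check \ref{strat}(2), let $O$ be a neighborhood of $x$. Take a continuous $\varphi:X\to[0,1]$ that vanishes on a neighborhood of $x$ and equals $1$ outside $O$. Put $\psi(u)=\varphi(u)/d(u,x)$ for $u\ne x$ and $\psi(x)=0$. The function $\psi$ is continuous, so it is bounded on $K_x$ by some $M$. If $x\in g(k,s)$ and $s\notin O$, then $k<\psi(s)\le M$. Thus for $k\ge M$ the relation $x\in g(k,s)$ implies $s\in O$.
\end{proof}

\section{The Rudin theorem for equiconnected targets}

A space $Z$ is \emph{equiconnected} if there is a continuous function $\lambda:Z\times Z\times[0,1]\to Z$ with
\[
\lambda(z,z',0)=z,\qquad\lambda(z,z',1)=z',\qquad\lambda(z,z,t)=z.
\]
Convex subsets of topological vector spaces and contractible topological groups are examples.

Let $B_0(Y,Z)$ be the set of continuous functions $Y\to Z$. For $0<\alpha<\omega_1$ let $B_\alpha(Y,Z)$ consist of the pointwise limits of sequences from $\bigcup_{\xi<\alpha}B_\xi(Y,Z)$. Given $D\subset X$, we write $f\in CB^D_\alpha(X\times Y,Z)$ if $f(\cdot,y)$ is continuous for all $y\in Y$ and $f(s,\cdot)\in B_\alpha(Y,Z)$ for all $s\in D$. We abbreviate $CB_0^D$ to $CC^D$. Thus $CC=CC^X$ is the class of separately continuous functions.

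The usual proof of the Rudin theorem averages values $f(s,y)$ by a partition of unity subordinate to one fine cover. Local convexity is needed because the number of values averaged at a point may be unbounded. A bound on this number at each point would suffice \cite[\S5]{KMM}, and the dimension hypothesis serves to provide it. We instead use the first $n$ covers together and pass through them one at a time. The passage to the next cover begins only after the previous passage is complete, so at most two values are mixed at any point.

Approximation along one-dimensional sets is in the spirit of the work of M.~Fosgerau \cite{Fo} and L.~Vesel\'y \cite{Ve} on metrizable targets. The first step below is the usual disjointification of a well-ordered cover, used also in \cite[Theorem~5.3]{Ba}. The important property is (c).

\begin{lemma}\label{stairs}
Let $D\subset X$, $d$ and $g$ be as in Definition~\ref{strat}. For $1\le k\le n$ there are open sets $W_{n,k}\subset X$, locally constant functions $\sigma_{n,k}:W_{n,k}\to D$ and continuous functions $a_{n,k}:X\to[0,1]$ such that
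\begin{enumerate}
\item[(a)] $x\in g(k,\sigma_{n,k}(x))$ for all $x\in W_{n,k}$;
\item[(b)] the closure of $\{x:a_{n,k}(x)>0\}$ lies in $W_{n,k}$;
\item[(c)] if $k<n$ and $a_{n,k+1}(x)>0$, then $a_{n,k}(x)=1$;
\item[(d)] for fixed $x$ and $k$, we have $a_{n,k}(x)=1$ for all sufficiently large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Well-order $D$ and denote open $d$-balls by $B(x,r)$. For $s\in D$ put
\[
F_{n,k,s}=\{x:B(x,\tfrac1n)\subset g(k,s)\}\setminus\bigcup_{t<s}g(k,t),
\qquad
W_{n,k,s}=\bigcup_{x\in F_{n,k,s}}B(x,\tfrac1{2n}).
\]
If $t<s$, $u\in F_{n,k,t}$ and $v\in F_{n,k,s}$, then $v\notin g(k,t)\supset B(u,\frac1n)$, so $d(u,v)\ge\frac1n$. Hence the open sets $W_{n,k,s}\subset g(k,s)$, $s\in D$, are pairwise disjoint. Let $W_{n,k}$ be their union, and let $\sigma_{n,k}=s$ on $W_{n,k,s}$. This gives (a).

Put $F_{n,k}=\bigcup_sF_{n,k,s}$ and $\beta_{n,k}(x)=\max\{0,1-2n\,d(x,F_{n,k})\}$, with $\beta_{n,k}=0$ if $F_{n,k}$ is empty. This function is continuous and is positive exactly on $W_{n,k}$. Given $x$ and $k$, let $s$ be the least element of $D$ with $x\in g(k,s)$. For all large $n$ we have $x\in F_{n,k,s}$, and so $\beta_{n,k}(x)=1$. Now define
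\[
b_{n,k}=\min_{j\le k}\beta_{n,j},\qquad
a_{n,k}=\min\bigl\{1,\max\{0,(n+1)b_{n,k}-k\}\bigr\}.
\]
The set where $a_{n,k}>0$ lies in the closed set $\{x:\beta_{n,k}(x)\ge\frac k{n+1}\}\subset W_{n,k}$, which gives (b). If $a_{n,k+1}(x)>0$, then
\[
(n+1)b_{n,k}(x)\ge(n+1)b_{n,k+1}(x)>k+1,
\]
which gives (c). Finally, for fixed $x$ and $k$ we have $b_{n,k}(x)=1$ for all large $n\ge k$, and then $a_{n,k}(x)=1$.
\end{proof}

\begin{theorem}\label{direct}
Let $D$ be a stratifying subset of a space $X$. Then
\[
CB^D_\alpha(X\times Y,Z)\subset B_{\alpha+1}(X\times Y,Z)
\]
for every space $Y$, every equiconnected space $Z$ and every ordinal $0\le\alpha<\omega_1$.
\end{theorem}

\begin{proof}
Fix an equiconnecting function $\lambda$, a point $z_*\in Z$, and the objects given by Lemma~\ref{stairs}. For a family $\varphi=(\varphi_s)_{s\in D}$ of functions $Y\to Z$ define functions $\Phi_{n,k}\varphi:X\times Y\to Z$, $0\le k\le n$, by $\Phi_{n,0}\varphi\equiv z_*$ and
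\[
\Phi_{n,k}\varphi(x,y)=
\begin{cases}
\lambda\bigl(\Phi_{n,k-1}\varphi(x,y),\ \varphi_{\sigma_{n,k}(x)}(y),\ a_{n,k}(x)\bigr)&\text{if }x\in W_{n,k},\\
\Phi_{n,k-1}\varphi(x,y)&\text{otherwise.}
\end{cases}
\]

First we show, by induction on $\alpha$, that $\Phi_{n,k}\varphi\in B_\alpha(X\times Y,Z)$ whenever all $\varphi_s$ belong to $B_\alpha(Y,Z)$. Let $\alpha=0$ and assume that $\Phi_{n,k-1}\varphi$ is continuous. Then $\Phi_{n,k}\varphi$ is continuous on $W_{n,k}\times Y$, because $\sigma_{n,k}$ is locally constant. It agrees with $\Phi_{n,k-1}\varphi$ on $(X\setminus\overline{\{a_{n,k}>0\}})\times Y$. By (b) these two open sets cover $X\times Y$, so $\Phi_{n,k}\varphi$ is continuous.

For $\alpha>0$ take a non-decreasing sequence of ordinals $\alpha_m<\alpha$ with $\sup_m(\alpha_m+1)=\alpha$. Each $\varphi_s$ is the pointwise limit of functions $\varphi_s^m\in B_{\alpha_m}(Y,Z)$: in an approximating sequence, repeat terms and insert constant functions at the beginning as needed. Continuity of $\lambda$ and induction on $k$ give $\Phi_{n,k}\varphi^m\to\Phi_{n,k}\varphi$ pointwise as $m\to\infty$. Since $\Phi_{n,k}\varphi^m$ is of class $\alpha_m$, the limit is of class $\alpha$.

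Now let $f\in CB^D_\alpha(X\times Y,Z)$. Put $\varphi_s=f(s,\cdot)$ and $f_n=\Phi_{n,n}\varphi\in B_\alpha(X\times Y,Z)$. It remains to prove that $f_n\to f$ pointwise.

Fix $(x,y)$ and a neighborhood $O$ of $z=f(x,y)$. Since $\lambda(z,z,t)=z$ and $[0,1]$ is compact, $z$ has a neighborhood $V\subset O$ with $\lambda(V\times V\times[0,1])\subset O$. By continuity of $f(\cdot,y)$, Proposition~\ref{basic}(3) and (a), there is $k_0$ such that
\begin{equation}\label{near}
f(\sigma_{n,k}(x),y)\in V\quad\text{whenever }k_0\le k\le n\text{ and }x\in W_{n,k}.
\end{equation}
By (d), $a_{n,k_0}(x)=1$ for all large $n\ge k_0$. Fix such an $n$, and let $m$ be the largest $k\le n$ with $a_{n,k}(x)=1$. Then $m\ge k_0$, and (b) and \eqref{near} give
\[
\Phi_{n,m}\varphi(x,y)=f(\sigma_{n,m}(x),y)\in V.
\]
By (c) and the maximality of $m$, we have $a_{n,k}(x)=0$ for $m+2\le k\le n$. These steps do not change the value at $(x,y)$. So if $m=n$ or $a_{n,m+1}(x)=0$, then $f_n(x,y)\in V$. In the remaining case $x\in W_{n,m+1}$ and
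\[
f_n(x,y)=\lambda\bigl(f(\sigma_{n,m}(x),y),\ f(\sigma_{n,m+1}(x),y),\ a_{n,m+1}(x)\bigr)\in\lambda(V\times V\times[0,1]).
\]
In both cases $f_n(x,y)\in O$.
\end{proof}

The essential case is $\alpha=0$. For $\alpha>0$, results of this kind are known even for contractible targets, see \cite[Theorem~5.3]{Ba} and \cite[\S6]{KMM}. Together with Proposition~\ref{basic}(1), the case $\alpha=0$ settles Problem~1.2 of \cite{KMM}.

\begin{corollary}
Let $X$ be metrizable, $D\subset X$ dense, $Y$ a topological space, and $Z$ a topological vector space or any other equiconnected space. Then $CC^D(X\times Y,Z)\subset B_1(X\times Y,Z)$.
\end{corollary}

The next statement removes the additional hypotheses from Corollaries~5.2 and~5.4 of \cite{Ba}.

\begin{corollary}
Let $X_1,\dots,X_n$ be metrically quarter-stratifiable, $Y$ arbitrary and $Z$ equiconnected. Then all separately continuous functions $f:X_1\times\dots\times X_n\times Y\to Z$ are of Baire class $n$.
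\end{corollary}

\begin{proof}
Argue by induction on $n$, the case $n=0$ being trivial. The sections $f(x_1,\cdot)$ are of class $n-1$, so Theorem~\ref{direct} applies with $D=X=X_1$ and $\alpha=n-1$.
\end{proof}

\begin{remark}
Let $Y$ be a singleton. Near each point of $X$, the function $f_n$ is obtained from a constant by finitely many operations $h\mapsto\lambda(h(\cdot),z,a(\cdot))$ with $z\in Z$ and continuous $a:X\to[0,1]$. So $f_n$ is piece-linear in the sense of \cite[\S5]{Ba}. Hence Theorem~5.1 of \cite{Ba} also holds without paracompactness, dimension or convexity assumptions.
\end{remark}

\section{A converse of the Rudin theorem}

We now construct one test function whose membership in the first Baire class forces $D$ to be stratifying. It contains many copies of the function $x\mapsto\delta_x$. A sequence of continuous approximations gives, on each copy, a sequence satisfying (S1). A transfinite diagonal argument then finds a copy on which (S2) holds too.

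\begin{theorem}\label{converse}
Let $D$ be a subset of a Tychonoff space $X$. There are a Hausdorff space $Y$ with exactly one non-isolated point, a locally convex space $Z$ and a function $f\in CC^D(X\times Y,Z)$ with the following property: if $f\in B_1(X\times Y,Z)$, then $D$ carries a sampling sequence.
\end{theorem}

\begin{proof}
\emph{The space $Y$.} Let $P$ be the set of triples $p=(F_p,\mathcal V_p,m_p)$, where $F_p$ is a finite subset of $D$, $\mathcal V_p$ is a finite family of open subsets of $X$, and $m_p\in\N$. With the coordinatewise order, $P$ is a directed set without a largest element. Call $Q\subset P$ \emph{small} if there is $p_0\in P$ such that $Q$ contains no $p\ge p_0$. Finite sets are small, finite unions of small sets are small, and $P$ is not small.

Enumerate $\N\times X$ as $\{(n_\xi,x_\xi):\xi<\kappa\}$, and let $\Gamma=P^\kappa$ be the set of all functions $\gamma:\kappa\to P$. For $A\subset\Gamma$, $\xi<\kappa$ and $t\in P^\xi$ put
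\[
A[t]=\{\gamma(\xi):\gamma\in A,\ \gamma|\xi=t\}\subset P.
\]
Let $\I$ consist of those $A\subset\Gamma$ for which all the sets $A[t]$ are small. This is an ideal that contains the finite sets and does not contain $\Gamma$. Let $Y=\Gamma\cup\{\infty\}$, where the points of $\Gamma$ are isolated and the neighborhoods of $\infty$ are the sets $Y\setminus A$, $A\in\I$.

\smallskip
\emph{The space $Z$ and the function $f$.} Let $Z$ be the algebraic direct sum of $\Gamma$ copies of $L(X)$. Call a family $\mathbf h=(h_\gamma)_{\gamma\in\Gamma}$ in $C(X)$ \emph{admissible} if $\{\gamma:h_\gamma(s)\ne0\}\in\I$ for every $s\in D$. Give $Z$ the topology generated by the seminorms
\[
\|z\|_{\mathbf h}=\sum_{\gamma\in\Gamma}|\la h_\gamma,z_\gamma\ra|,\qquad\mathbf h\text{ admissible}.
\]
A family with only one non-zero member is admissible. So all functionals $z\mapsto\la h,z_\gamma\ra$, with $h\in C(X)$ and $\gamma\in\Gamma$, are continuous. As $X$ is Tychonoff, they separate the points of $Z$, and $Z$ is Hausdorff.

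Let $f(x,\infty)=0$. Let $f(x,\gamma)$ have $\gamma$-th coordinate $\delta_x$ and all other coordinates zero. Then
\[
\|f(x,\gamma)-f(x',\gamma)\|_{\mathbf h}=|h_\gamma(x)-h_\gamma(x')|,\qquad
\|f(s,\gamma)\|_{\mathbf h}=|h_\gamma(s)|.
\]
The first equality shows that $f$ is continuous in the first variable. The second, together with admissibility, shows that $f(s,\cdot)$ is continuous at $\infty$ for $s\in D$. Thus $f\in CC^D(X\times Y,Z)$.

\smallskip
\emph{The diagonal argument.} Suppose that continuous functions $f_n:X\times Y\to Z$ converge pointwise to $f$. For $\gamma\in\Gamma$ let $\mu_n^\gamma(x)\in L(X)$ be the $\gamma$-th coordinate of $f_n(x,\gamma)$. By continuity of the functionals above, the sequence $(\mu_n^\gamma)_{n\in\N}$ satisfies (S1) for every $\gamma$.

For $\xi<\kappa$ and $p\in P$ let $U_{\xi,p}$ be the intersection of those members of $\mathcal V_p$ that contain $x_\xi$, the empty intersection being $X$. This is a neighborhood of $x_\xi$.

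\smallskip
\noindent\textbf{Claim.} \emph{For each $\xi<\kappa$ and $t\in P^\xi$ there is $p\in P$ such that every $\gamma\in\Gamma$ with $\gamma|\xi=t$ and $\gamma(\xi)=p$ satisfies}
\[
\supp\mu^\gamma_{n_\xi}(x)\subset F_p\quad\text{for all }x\in U_{\xi,p}.
\]

Suppose that this fails for some $\xi$ and $t$, and write $n=n_\xi$. For each $p\in P$ we then have $\gamma_p\in\Gamma$ and $u_p\in U_{\xi,p}$ with
\[
\gamma_p|\xi=t,\qquad\gamma_p(\xi)=p,\qquad\supp\mu_n^{\gamma_p}(u_p)\not\subset F_p.
\]
The points $\gamma_p$ are pairwise distinct. Since $X$ is Tychonoff, we can choose $h_{\gamma_p}\in C(X)$ with
\[
h_{\gamma_p}|F_p=0,\qquad\la h_{\gamma_p},\mu_n^{\gamma_p}(u_p)\ra=1.
\]
For all other $\gamma$ put $h_\gamma=0$.

The family $\mathbf h=(h_\gamma)$ is admissible. Indeed, fix $s\in D$ and let $A=\{\gamma:h_\gamma(s)\ne0\}$. The set $A[t]$ lies in the small set $\{p:s\notin F_p\}$. Any two distinct members of $A$ extend $t$ and first differ at $\xi$. Hence for every $t'\in\bigcup_{\eta<\kappa}P^\eta$ other than $t$ the set $A[t']$ has at most one element. So $A\in\I$.

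The net $(u_p)_{p\in P}$ converges to $x_\xi$ by the definition of $U_{\xi,p}$. The net $(\gamma_p)_{p\in P}$ converges to $\infty$, since for each $A\in\I$ the set $\{p:\gamma_p\in A\}\subset A[t]$ is small. Joint continuity of $f_n$ now gives
\[
\|f_n(u_p,\gamma_p)-f_n(x_\xi,\infty)\|_{\mathbf h}\to0.
\]
However, the $\gamma_p$-th coordinate of the fixed vector $f_n(x_\xi,\infty)$ is zero for all $p$ outside a finite, hence small, set. For these $p$ the seminorm above is at least $|\la h_{\gamma_p},\mu_n^{\gamma_p}(u_p)\ra|=1$. This contradiction proves the Claim.

\smallskip
Define $\gamma\in\Gamma$ by transfinite recursion, taking for $\gamma(\xi)$ an element $p$ given by the Claim for $t=\gamma|\xi$. Then for every $\xi<\kappa$ the supports of $\mu^\gamma_{n_\xi}(x)$, $x\in U_{\xi,\gamma(\xi)}$, lie in the finite set $F_{\gamma(\xi)}\subset D$. The pairs $(n_\xi,x_\xi)$ exhaust $\N\times X$, so $(\mu_n^\gamma)_{n\in\N}$ satisfies (S2).
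\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
For a subset $D$ of a Tychonoff space $X$ the following conditions are equivalent:
\begin{enumerate}
\item $D$ is stratifying;
\item $CB_\alpha^D(X\times Y,Z)\subset B_{\alpha+1}(X\times Y,Z)$ for all $\alpha<\omega_1$, all spaces $Y$ and all equiconnected spaces $Z$;
\item $CC^D(X\times Y,Z)\subset B_1(X\times Y,Z)$ for all spaces $Y$ and all equiconnected spaces $Z$;
\item $CC^D(X\times Y,Z)\subset B_1(X\times Y,Z)$ for all Hausdorff spaces $Y$ with one non-isolated point and all locally convex spaces $Z$;
\item $D$ carries a sampling sequence.
\end{enumerate}
For $D=X$, each of these conditions holds if and only if $X$ is metrically quarter-stratifiable.
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(2)$ is Theorem~\ref{direct}, and $(2)\Rightarrow(3)\Rightarrow(4)$ are specializations. Theorems~\ref{converse} and~\ref{sampling} give $(4)\Rightarrow(5)$ and $(5)\Rightarrow(1)$. The last assertion is Proposition~\ref{basic}(2).
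\end{proof}

\section{Examples and questions}

Our first example shows that metrizable targets do not suffice in Theorem~\ref{main}(4). In \cite{Ba} a space $X$ is called \emph{Rudin} if $CC(X\times Y,\R)\subset B_1(X\times Y,\R)$ for all $Y$. Question~6.3 of \cite{Ba} has three parts. Mykhaylyuk \cite{My} answered the second and the third. The first asks for a Rudin space that is not quarter-stratifiable.

Let $T$ be the set of finite binary sequences and $C$ the Cantor set of infinite ones. For $t\in T$ let $[t]$ be the set of all extensions of $t$ in $T\cup C$, including $t$. Given $B\subset C$, let $X_B$ be the set $T\cup C$ with the following topology. Points of $T$ are isolated. A point $x\in C\setminus B$ has basic neighborhoods $[x|k]$, $k\in\N$. A point $x\in B$ has basic neighborhoods
\[
N(x,A)=\{x\}\cup\{x|k:k\in A\},\qquad A\subset\N\text{ of asymptotic density }1.
\]
This topology refines the compact metrizable topology of $X_\emptyset$, in which all the listed neighborhoods are closed. So $X_B$ is Tychonoff, zero-dimensional and submetrizable. It is separable because $T$ is dense. We shall use the following observation:
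\begin{equation}\label{trivial}
\text{a sequence converging in $X_B$ to a point $x\in B$ is eventually equal to $x$.}
\end{equation}
Indeed, otherwise the sequence contains $x|k$ for all $k$ in an infinite set $E$. Choose an infinite $E'\subset E$ of density zero. Then $N(x,\N\setminus E')$ misses infinitely many terms.

\begin{example}\label{ex1}
Let $Q$ be a countable dense subset of $C$. The space $X=X_{C\setminus Q}$ is not quarter-stratifiable, but $CC(X\times Y,Z)\subset B_1(X\times Y,Z)$ for every space $Y$ and every metrizable locally convex space $Z$. In particular, $X$ is Rudin.
\end{example}

\begin{proof}
For the first assertion we adapt the argument of \cite[Example~3.7]{Ba}. Suppose that $g$ witnesses quarter-stratifiability. For $k\in\N$ and $q\in Q$ choose $s_{k,q}\in X$ and a basic neighborhood $V_{k,q}$ of $q$ with $V_{k,q}\subset g(k,s_{k,q})$. The set $C\cap\bigcap_k\bigcup_qV_{k,q}$ is a dense $G_\delta$ in the Cantor set, so it is uncountable. Take in it a point $x\notin Q$ different from all $s_{k,q}$, and choose $q_k$ with $x\in V_{k,q_k}$. Then $s_{k,q_k}\to x$, contrary to \eqref{trivial}.

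For the second assertion we use a continuous substitute for the median. Let $\rho$ be a compatible metric on $Z$. Given $z_1,\dots,z_{2n+1}\in Z$, let $m_i$ be the median of the numbers $\rho(z_i,z_j)$, $j\le2n+1$, and put
\[
w_i=\max\{0,\tfrac1n+\min_jm_j-m_i\},\qquad
M_n(z_1,\dots,z_{2n+1})=\frac{\sum_iw_iz_i}{\sum_iw_i}.
\]
The denominator is at least $\frac1n$, so $M_n$ is continuous. Suppose that $\rho(z_j,z)<\e$ for at least $n+1$ indices $j$. Then $\min_jm_j<2\e$. If $w_i>0$, it follows that $\rho(z_i,z_j)<2\e+\frac1n$ for at least $n+1$ indices $j$. The two sets of indices meet, so $\rho(z_i,z)<3\e+\frac1n$. Hence $M_n(z_1,\dots,z_{2n+1})$ lies in the convex hull of the ball of radius $3\e+\frac1n$ about $z$.

Let $r_k:X\to T$ truncate sequences to length $k$, leaving shorter ones unchanged. Each $r_k$ is locally constant. So for $f\in CC(X\times Y,Z)$ the functions
\[
f_n(x,y)=M_n\bigl(f(r_1(x),y),\dots,f(r_{2n+1}(x),y)\bigr)
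\]
are continuous. For each neighborhood $O$ of a point $x$ the set $\{k:r_k(x)\in O\}$ has density $1$. Thus, given $(x,y)$ and $\e>0$, the preceding estimate applies with $z=f(x,y)$ for all large $n$. Local convexity gives $f_n(x,y)\to f(x,y)$.
\end{proof}

The next example answers Question~2.4 of \cite{Ba} in the negative. By Theorem~\ref{main}, it also shows that the Rudin theorem with locally convex targets can fail for a submetrizable quarter-stratifiable space.

\begin{example}\label{ex2}
The submetrizable Tychonoff space $X_C$ is quarter-stratifiable but not metrically quarter-stratifiable.
\end{example}

\begin{proof}
Put $g(k,t)=\{t\}$ for $t\in T$ and $g(k,x)=N(x,\{k,k+1,\dots\})$ for $x\in C$. Suppose that $u\in g(k,s)$. If $u\in C$, or if $u\in T$ has length less than $k$, then $s=u$. So $g$ witnesses quarter-stratifiability.

Any weaker metrizable topology on $X_C$ is separable and hence Lindel\"of. If $X_C$ were metrically quarter-stratifiable, passing to countable subcovers would give a countable set $S$ such that each point is the limit of a sequence from $S$. By \eqref{trivial} we would have $C\subset S$, which is impossible.
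\end{proof}

For $\alpha>0$, Theorem~5.3 of \cite{Ba} needs only contractibility of $Z$. For $\alpha=0$ this is not enough, even on the square. Our example is a contractible Tychonoff variant of the cross-topology example of Karlova and Mykhaylyuk \cite{KMy}. For the topology of separate continuity used in it, see \cite{HW}.

\begin{example}\label{ex3}
There are a contractible Tychonoff space $Z$ and a separately continuous function $f:[0,1]^2\to Z$ that is not of the first Baire class.
\end{example}

\begin{proof}
Let $I=[0,1]$, and let $S$ be the set $I^2$ with the weakest topology making all separately continuous real functions continuous. This topology is Tychonoff and finer than the Euclidean one, and the identity $I\times I\to S$ is separately continuous.

Each compact set $K\subset S$ lies in $(A\times I)\cup(I\times A)$ for some finite $A$. Otherwise $K$ contains points $(x_j,y_j)$ with both coordinate sequences strictly monotone. Choose $\varphi_j\in C(I)$ with pairwise disjoint supports and $\varphi_j(x_j)=1$, and choose $\psi_j$ likewise for the points $y_j$. The function $\sum_jj\varphi_j(x)\psi_j(y)$ is separately continuous and unbounded on $K$, a contradiction. It follows that if $p_n\to p$ in $S$, then almost all $p_n$ lie on the horizontal or the vertical line through $p$.

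Let $Z=\{*\}\cup(S\times(0,1])$ be the cone in which $S\times(0,1]$ is an open subspace and the sets $\{*\}\cup(S\times(0,\e))$ form a base at $*$. It is Tychonoff, and scaling the second coordinate contracts it to $*$. The function $f(p)=(p,1)$ is separately continuous.

Suppose that continuous functions $f_n:I^2\to Z$ converge pointwise to $f$. Write $f_n(p)=(q_n(p),t_n(p))$ when $f_n(p)\ne*$. Let $E_n$ be the set of $p$ such that $f_n(p)\neq *$, $t_n(p)\ge\frac12$, and $q_n(p)$ lies on the horizontal or the vertical line through $p$. The sets $E_n$ are closed, and each point belongs to almost all of them. By the Baire theorem, there are $n_0$ and a non-degenerate closed square $R$ with sides parallel to the axes such that $R\subset E_n$ for all $n\ge n_0$.

Fix $n\ge n_0$ and write $q_n=(u,v)$ on $R$. Choose a finite set $A$ with $q_n(R)\subset(A\times I)\cup(I\times A)$. Consider the closed sets
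\begin{align*}
H&=\{(x,y)\in R:u(x,y)=x,\ v(x,y)\in A\},\\
V&=\{(x,y)\in R:u(x,y)\in A,\ v(x,y)=y\}.
\end{align*}
Their union contains all $(x,y)\in R$ with $x,y\notin A$, so it equals $R$. Their intersection lies in $A\times A$. Since $R\setminus(A\times A)$ is connected and dense in $R$, either $H=R$ or $V=R$. Thus $v$ or $u$ takes finitely many values on $R$ and is therefore constant.

Consequently, for opposite corners $p,p'$ of $R$ and each $n\ge n_0$, the points $q_n(p)$ and $q_n(p')$ agree in one of the two coordinates. This is impossible, since they converge to $p$ and $p'$.
\end{proof}

Theorem~\ref{main} determines the admissible Tychonoff spaces $X$. It leaves open the following questions about the other two spaces.

\begin{question}
Let $X$ be a Tychonoff space such that $CC(X\times Y,Z)\subset B_1(X\times Y,Z)$ for all compact Hausdorff $Y$ and all locally convex $Z$. Must $X$ be metrically quarter-stratifiable?
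\end{question}

\begin{question}
Which spaces $Z$ satisfy $CC(X\times Y,Z)\subset B_1(X\times Y,Z)$ for all metrically quarter-stratifiable $X$ and all $Y$?
\end{question}

\end{document}
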